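\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\git}{/\!\!/}
\newcommand{\Eend}{\mathcal{E}nd\,}
\newcommand{\M}{\mathbf{M}}
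\newcommand{\R}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\title{Symmetric products and $\Lambda$-modules on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be any almost polynomial $D$-algebra on a complex abelian variety. We give a necessary and sufficient condition for the moduli schemes of $\Lambda$-modules with homogeneous underlying bundle to be the symmetric products of the rank $1$ moduli space. When $\mathrm{Gr}_1\Lambda$ is nef, these are the full moduli schemes of semistable modules with vanishing Chern classes, and the condition concerns commutators in one finite-dimensional Lie algebra. On an elliptic curve we characterize all the $\Lambda$ for which the full moduli schemes are these symmetric products.

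We also determine when direct sum describes the moduli schemes by products of symmetric products, and we extend the symmetric product description to Chern characters of the form $ne^{\delta}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $D$-algebras of Beilinson and Bernstein \cite{BB} are sheaves of rings modelled on the sheaf of differential operators. Flat connections, Higgs bundles, logarithmic connections and connections along foliations are all modules over \emph{almost polynomial} $D$-algebras. Such an algebra $\Lambda$ is a twisted enveloping algebra of a Lie algebroid $\LL$, whose underlying vector bundle is $\Ll=\mathrm{Gr}_1\Lambda$. On a smooth projective variety $X$, Simpson \cite{Si2} constructed the moduli scheme $\M_X(\Lambda,n)$ of semistable $\Lambda$-modules of rank $n$ with vanishing Chern classes.

For Higgs bundles and connections on an elliptic curve, these moduli spaces are symmetric products \cite{FGN,Gr}. Franco and Tortella \cite{FT} extended this to abelian varieties $X$ of any dimension. A linear map $\alpha:V\to H^0(X,\Tt X)$ defines a Lie algebroid $\VV_\alpha$ on $V\otimes\Oo_X$ in which the constant sections commute. For its enveloping algebra $\Lambda^\alpha$ they proved
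\begin{equation}\label{eq FT}
\M_X(\Lambda^\alpha,n)\cong\Sym^n(\hat X^\alpha),
\end{equation}
where $\hat X^\alpha=\M_X(\Lambda^\alpha,1)$ is an extension of the dual abelian variety $\hat X$ by $V^*$. Their proof uses the Polishchuk--Rothstein transform \cite{PR} and depends on the commutativity of the Fourier--Mukai dual of $\Lambda^\alpha$.

Bolognese, K\"uronya and Ulirsch \cite{BKU} applied \eqref{eq FT} to $P=W$ phenomena. Gross, Kaur, Ulirsch and Werner \cite{GKUW} obtained an analogue for the normalized moduli spaces of semi-homogeneous bundles. Bottini and Carini \cite{BC} studied the direct sum morphism for sheaves on general varieties near the small diagonal, under formality and smoothness assumptions.

\medskip

In this article we allow every almost polynomial $D$-algebra on $X$ and ask when \eqref{eq FT} holds. If $\M_X(\Lambda,1)$ is empty, then so is every $\M_X(\Lambda,n)$. Otherwise $\M_X(\Lambda,1)\cong\hat X^\alpha$ for a map $\alpha$ determined by $\LL$ (Section \ref{sc rank 1}). In the three theorems below, $\Lambda$ is any almost polynomial $D$-algebra with $\M_X(\Lambda,1)\neq\emptyset$.

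A bundle is \emph{homogeneous} if it is an iterated extension of line bundles in $\hat X$, and a Lie algebroid is homogeneous if its underlying bundle is. A \emph{hull} of $\LL$ is a morphism to a homogeneous Lie algebroid $\LL'$ whose image lies in no proper homogeneous subalgebroid. If the minimal Harder--Narasimhan slope satisfies $\mu_{\min}(\Ll)\geq0$, for instance if $\Ll$ is nef, there is a largest hull. For homogeneous $\LL$ this is $\LL$ itself.

The fibre $V$ of a hull at the origin is a Lie algebra. It carries a commutative algebraic monodromy group $H\subseteq\Aut(V)$ (Section \ref{sc hulls}). Put
\[
\fl=V\rtimes\Lie H,\qquad \fd=[V,V]+\sum_{h\in H}(h-1)V,\qquad \fn=\fd\cap\rad V .
\]
For $\fa=\fd$ or $\fn$ we consider the following condition, in which a superscript denotes fixed vectors.
\begin{enumerate}[label=$(C_{\fa})$]
\item For each $\phi\in H$ of finite order, $\fa^\phi\subseteq[\xi,\fl^\phi]$ for general $\xi\in\fl^\phi$.
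\end{enumerate}
It is enough to test one $\phi$ in each component of $H$. Let $\M^h_X(\Lambda,n)\subseteq\M_X(\Lambda,n)$ be the open subscheme where the underlying sheaf is semistable, or equivalently homogeneous.

\begin{theorem}\label{tm Sym}
There are isomorphisms of schemes
\[
\M^h_X(\Lambda,n)\cong\Sym^n(\hat X^\alpha)\qquad\text{for all }n
\]
if and only if every hull of $\LL$ satisfies $(C_\fd)$. In that case $\M^h_X(\Lambda,n)$ is a connected component of $\M_X(\Lambda,n)$.

If $\mu_{\min}(\Ll)\geq0$, then $\M^h_X(\Lambda,n)=\M_X(\Lambda,n)$ and it suffices to test the largest hull.
\end{theorem}

When $\Ll$ is trivial, $V=H^0(X,\Ll)$ can be any finite-dimensional Lie algebra, and the criterion reads
\begin{equation}\label{eq criterion}
[\xi,V]=[V,V]\quad\text{for some }\xi\in V.
\end{equation}
The isomorphism \eqref{eq FT} is the case $[V,V]=0$. Heisenberg algebras and Borel subalgebras also satisfy \eqref{eq criterion}. Some nilpotent Lie algebras do not, and for large $n$ their moduli schemes are non-reduced thickenings of symmetric products.

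Our second result allows stable modules of higher rank. The group $\hat X^\alpha$ acts by tensor product on the stable homogeneous $\Lambda$-modules. For an orbit $\lambda$, let $r_\lambda$ be the rank and $\Sigma_\lambda$ the finite stabilizer. Direct sum gives a bijective morphism
\begin{equation}\label{eq sigma}
\sigma_n:Y_n:=\coprod_{\sum m_\lambda r_\lambda=n}\ \prod_\lambda\Sym^{m_\lambda}(\hat X^\alpha/\Sigma_\lambda)\longrightarrow\M^h_X(\Lambda,n).
\end{equation}

\begin{theorem}\label{tm products}
The morphisms $\sigma_n$ are all isomorphisms if and only if every hull of $\LL$ satisfies $(C_\fn)$. If $\mu_{\min}(\Ll)\geq0$, it suffices to test the largest hull, and in terms of this hull the following hold.
\begin{enumerate}
\item The morphism $\sigma_n$ identifies $Y_n$ with $\M_X(\Lambda,n)_{\mathrm{red}}$ for all $n$ if and only if $\fd=[\fl,\fl]$.
\item If $H$ is connected, for instance if $\Ll$ is unipotent, then $\fd=[\fl,\fl]$. The orbits $\lambda$ correspond to the irreducible representations of $V/\rad V$, and every $\Sigma_\lambda$ is trivial.
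\end{enumerate}
\end{theorem}

In dimension one, positivity of $\Ll$ is also necessary, so the answer for the full moduli scheme is complete.

\begin{theorem}\label{tm elliptic}
Let $X$ be an elliptic curve. Then $\M_X(\Lambda,n)\cong\Sym^n(\hat X^\alpha)$ for all $n$ if and only if $\Ll$ is nef and the largest hull satisfies $(C_\fd)$.
\end{theorem}

The same statement is false for surfaces (Example \ref{ex surface}). In dimension at least two, we do not characterize the $\Lambda$ with $\mu_{\min}(\Ll)<0$ for which $\M_X^h=\M_X$.

Our method does not use a Fourier--Mukai transform. We describe the completed local rings of the moduli scheme by traces, following the theory of pseudo-representations \cite{Pr,Ch}. It is known that, for an algebra $A$, invariants of representations of large dimension detect $A/[A,A]$; see \cite{BR}. This turns our question into one about class functions on linear algebraic groups, which we answer using Rosenlicht's theorem on generic orbits.

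\medskip

Section \ref{sc review} collects the background and introduces hulls. In Section \ref{sc moduli} we treat the rank $1$ case and stability, and then reduce the study of $\sigma_n$ to traces. Theorems \ref{tm Sym} and \ref{tm products} are proved in Section \ref{sc commutators}, and Theorem \ref{tm elliptic} in Section \ref{sc elliptic}. Section \ref{sc applications} contains the extension to other Chern classes and the examples.

\section{Lie algebroids and homogeneous bundles}\label{sc review}

\subsection{$D$-algebras and their moduli spaces}

Throughout, $X$ is a polarized complex abelian variety with origin $x_0$. Chern classes are taken in rational cohomology, and points of moduli schemes are closed points.

An almost polynomial $D$-algebra $\Lambda$ is determined by an extension of Lie algebroids $0\to\Oo_X\to\Lambda_1\to\LL\to0$, where $\LL=(\Ll,a,[\cdot,\cdot])$ has finite rank and anchor $a$ \cite{BB,To}. A $\Lambda$-module is a sheaf with a flat $\Lambda_1$-connection in which $1\in\Oo_X$ acts as the identity. For the trivial extension, $\Lambda=\Uu(\LL)$ and we speak of $\LL$-modules.

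\begin{theorem}[\cite{Si2} Theorems 4.7 and 4.10]\label{tm Simpson}
The functor of semistable $\Lambda$-modules of rank $n$ with vanishing Chern classes is corepresented by a quasi-projective scheme $\M_X(\Lambda,n)$. It is a good quotient of a scheme $Q$ carrying a family of such modules, and its points correspond to polystable modules.

The modules with locally free Jordan--H\"older factors, framed at $x_0$, have a fine moduli scheme $\R_X(\Lambda,n)$. Its good quotient by $\GL_n$ is open in $\M_X(\Lambda,n)$, and its closed orbits are those of polystable modules.
\end{theorem}

\subsection{Homogeneous bundles}

The following facts are classical \cite{Mu,MN}; for the Tannakian description see \cite{Br}. Let $\mathbf D$ be the diagonalizable group with character group $\hat X(\CC)$, let $\mathbf U$ be the vector group $H^1(X,\Oo_X)^*$, and put $\bH=\mathbf D\times\mathbf U$.

\begin{proposition}\label{pr homogeneous}
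\leavevmode
\begin{enumerate}
\item A slope-semistable torsion-free sheaf with vanishing Chern classes is a homogeneous bundle.
\item The fibre at $x_0$ gives a tensor equivalence from homogeneous bundles to finite-dimensional representations of $\bH$. These bundles carry flat connections $\nabla$, compatible with tensor products, for which every morphism is parallel.
\item A saturated subsheaf of non-negative degree in a homogeneous bundle is a homogeneous subbundle.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[Theorem 2]{MN} and \cite[Theorem 2]{Si1}.

By \cite{Mu}, a homogeneous bundle is a sum $\bigoplus_{P\in\hat X}P\otimes U_P$ with $U_P$ unipotent, and there are no non-zero morphisms between summands with different $P$. Give $P$ its unitary flat connection. Next consider pairs $(W,\omega)$, where $\omega$ is an invariant $(0,1)$-form with commuting nilpotent coefficients in $\End W$. The flat connection $d+\omega$ defines a unipotent holomorphic bundle. This exact tensor functor induces the isomorphisms $\bigwedge^iH^{0,1}(X)\cong H^i(X,\Oo_X)$ on Ext groups of the unit object. By induction on length it is an equivalence onto the unipotent bundles. This proves (ii).

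For (iii), let $F\subseteq E$ be the subsheaf and argue by induction on $\rk E$. Choose $P\subseteq E$ with $P\in\hat X$ and $E/P$ homogeneous. If $P\subseteq F$, apply induction to $F/P$. Otherwise $F$ embeds in $E/P$, where its saturation is homogeneous by induction. By degrees, $F$ agrees with this saturation in codimension one. Both are reflexive, so they are equal.
\end{proof}

\subsection{Hulls of Lie algebroids}\label{sc hulls}

Let $\Cc(\LL)$ be the category of $\LL$-modules with homogeneous underlying bundle. It is Tannakian, with fibre functor $E\mapsto E_{x_0}$.

\begin{lemma}\label{lm fibre}
Let $\LL'$ be a homogeneous Lie algebroid. Its parallel germs at $x_0$ form a Lie algebra $V\cong\Ll'_{x_0}$, on which $\bH$ acts by automorphisms. The tensor category $\Cc(\LL')$ is equivalent to that of finite-dimensional $\bH$-equivariant $V$-modules.
\end{lemma}

\begin{proof}
The expression $[u,v]-\nabla_{a(u)}v+\nabla_{a(v)}u$ is $\Oo_X$-bilinear. It is therefore parallel, and $\bH$-equivariant on fibres. On parallel sections it equals $[u,v]$, which gives the first assertion.

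An $\LL'$-connection on a homogeneous bundle $E$ has the form $u\mapsto\nabla_{a(u)}+\rho(u)$ with $\rho:\Ll'\to\Eend E$ linear. Thus it amounts to an equivariant map $\rho:V\to\End E_{x_0}$. On parallel sections its curvature is $[\rho(u),\rho(v)]-\rho([u,v])$.
\end{proof}

The group $H$ of the introduction is the image of $\bH$ in $\Aut(V)$.

\begin{lemma}\label{lm hulls}
For each hull $\LL\to\LL'$, the functor $\Cc(\LL')\to\Cc(\LL)$ is fully faithful and its image is closed under subobjects. Every object of $\Cc(\LL)$ comes from a hull. If $\mu_{\min}(\Ll)\geq0$, there is a hull $\LL^h$ of which all others are quotients, and $\Cc(\LL^h)=\Cc(\LL)$.
\end{lemma}

\begin{proof}
Let $E\in\Cc(\LL')$ and let $F\subseteq E$ be a homogeneous subbundle. Its stabilizer is the kernel of $\Ll'\to F^*\otimes E/F$, a homogeneous subalgebroid. So $F$ is preserved by $\LL'$ as soon as it is preserved by $\LL$. Applying this to graphs gives full faithfulness.

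A morphism from $\LL$ to a homogeneous Lie algebroid factors through a hull, namely the smallest homogeneous subalgebroid containing the image. A module structure on $E$ is a morphism to its Atiyah algebroid, whose underlying bundle $\Tt X\oplus\Eend E$ is homogeneous. This proves the second assertion.

Suppose $\mu_{\min}(\Ll)\geq0$. The saturated image of $\Ll$ in a hull is closed under the bracket, and is homogeneous by Proposition \ref{pr homogeneous}(iii). Hence every hull is generically surjective, and we can choose one, $\LL^h$, of maximal rank. Given another hull $\LL'$, the hull of $\LL$ inside $\LL^h\times_{\Tt X}\LL'$ surjects onto both factors. By maximality it is isomorphic to the first.
\end{proof}

We shall need an equivariant form of Ado's theorem.

\begin{lemma}\label{lm Ado}
There is a finite-dimensional $H$-equivariant $V$-module on which $V$ acts faithfully.
\end{lemma}

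\begin{proof}
Take a faithful $V$-module on which the largest nilpotent ideal $\mathfrak u$ acts nilpotently \cite[\S7]{Bou}. Let $J\subseteq\Uu(V)$ be the annihilator of the sum of its composition factors. These factors are $V/\mathfrak u$-modules. Derivations of $V$ send $\rad V$ into $\mathfrak u$, so they induce inner derivations of the reductive algebra $V/\mathfrak u$. Thus $H^0$ preserves $J$, and $J'=\bigcap_{h\in H}hJ$ has finite codimension. So do its powers, since $\Uu(V)$ is noetherian. For large $k$, the ideal $(J')^k$ annihilates our faithful module, and $\Uu(V)/(J')^k$ has the required properties.
\end{proof}

\section{Semistable $\Lambda$-modules and direct sums}\label{sc moduli}

\subsection{The rank $1$ case}\label{sc rank 1}

\begin{lemma}\label{lm untwist}
If some $\M_X(\Lambda,n)$ with $n\geq1$ is non-empty, then some $P\in\hat X$ is a $\Lambda$-module. Tensoring with $P$ identifies the moduli schemes of $\Uu(\LL)$ with those of $\Lambda$.
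\end{lemma}

\begin{proof}
Let $F$ represent a point. The line bundle $\det F\in\hat X$ has a flat $\Lambda_1$-connection in which $1$ acts as $n$. It is defined where $F$ is locally free and extends across codimension two. Choose $P$ with $P^n\cong\det F$ and divide the local connection forms by $n$. Tensoring with $P$ is an equivalence from $\LL$-modules to $\Lambda$-modules, also in families, and it preserves Chern classes and semistability.
\end{proof}

From here until Section \ref{sc applications} we therefore take $\Lambda=\Uu(\LL)$, and we write $\Cc=\Cc(\LL)$. Let $V_0$ be dual to the space of closed global $\LL$-forms of degree one. Let $\alpha:V_0\to H^0(X,\Tt X)$ be dual to the pull-back of forms by the anchor.

\begin{proposition}
The scheme $Z:=\M_X(\Lambda,1)$ is isomorphic to $\hat X^\alpha$.
\end{proposition}

\begin{proof}
The modules in question are line bundles, and scalars act trivially on $\R_X(\Lambda,1)$. So $Z=\R_X(\Lambda,1)$ is a group scheme under tensor product. The evaluation $\Ll\to V_0\otimes\Oo_X$ is a morphism $\LL\to\VV_\alpha$, because the forms are closed. It induces a homomorphism $\hat X^\alpha\to Z$. For both algebroids, the flat connections on a given $P\in\hat X$ form a torsor under $V_0^*$. The homomorphism is therefore bijective, hence an isomorphism in characteristic zero.
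\end{proof}

\subsection{Stability of $\Lambda$-modules}

Objects of $\Cc$ are semistable. By Proposition \ref{pr homogeneous}(iii), their Jordan--H\"older filtrations are their composition series in $\Cc$. Also, $\Cc$ is closed under extensions. So the open subscheme $\R^h_n\subseteq\R_X(\Lambda,n)$ where the underlying sheaf is semistable is a union of fibres of the quotient map. Its good quotient is the open subscheme $\M^h_n:=\M^h_X(\Lambda,n)$.

The next lemma is the argument of \cite[Lemma 3.3]{Si2}. It applies equally to twisted $D$-algebras.

\begin{lemma}\label{lm nef}
If $\mu_{\min}(\Ll)\geq0$, a slope-semistable torsion-free $\Lambda$-module is slope-semistable as a sheaf. In particular $\M^h_n=\M_X(\Lambda,n)$.
\end{lemma}

\begin{proof}
Suppose that $F$ has a proper maximal destabilizing subsheaf $F'$. The action induces a linear map $\Ll\otimes F'\to F/F'$. It vanishes, because $\mu_{\min}(\Ll\otimes F')\geq\mu(F')>\mu_{\max}(F/F')$. So $F'$ is a destabilizing submodule.
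\end{proof}

Choose a simple object $E_\lambda$ in each $Z$-orbit $\lambda$. Taking determinants shows that $\Sigma_\lambda$ consists of $r_\lambda$-torsion points, so it is finite. The family $\bigoplus_{\lambda,i}E_\lambda\otimes L_{\lambda i}$ defines a morphism $\prod_\lambda Z^{m_\lambda}\to\M^h_n$. On points it is invariant under permutations and under the groups $\Sigma_\lambda$. As the source is reduced, it descends to the finite quotient. This defines $\sigma_n$, which is bijective by the Jordan--H\"older theorem. The orbit of $\Oo_X$ contributes the component $\Sym^nZ$ of $Y_n$.

\begin{lemma}\label{lm closed}
The image of $\Sym^nZ$ is closed in $\M_X(\Lambda,n)$.
\end{lemma}

\begin{proof}
Over the scheme $Q$ of Theorem \ref{tm Simpson}, consider flags of submodules whose successive quotients have rank one and vanishing Chern classes. They form a closed subscheme of a projective relative flag scheme. The quotients in such a flag have the same reduced Hilbert polynomial as the ambient semistable module, so they are semistable. The image of this subscheme in $Q$ is thus the preimage of $\sigma_n(\Sym^nZ)$. It is closed and invariant, so its image in the good quotient is closed.
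\end{proof}

\subsection{Traces and the direct sum morphism}

Let $\Pi$ be the Tannakian group of $\Cc$. For $E\in\Cc$ we use the following notation:
\begin{itemize}
\item $G_E$ is the image of $\Pi$ in $\GL(E_{x_0})$, and $A_E\subseteq\End E_{x_0}$ is its linear span;
\item $N_E=R_u(G_E)\cap[G_E,G_E]$ is the unipotent radical of $[G_E,G_E]$;
\item $I_E=(\Lie N_E)A_E$, a two-sided ideal contained in the radical of $A_E$.
\end{itemize}
When $E$ is a summand of $E'$, each of these objects for $E'$ surjects onto the corresponding one for $E$. The limits $\mathbf A=\varprojlim A_E$ and $\mathbf I=\varprojlim I_E$ surject onto each of their terms, since those are finite-dimensional.

A family of homogeneous modules over a finite local $\CC$-algebra $R$ is an iterated extension of its closed fibre. We regard it as an object $E\in\Cc$ with an action of $R$ for which $E_{x_0}$ is free. For $x\in\mathbf A$ put
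\[
t_x(E)=\tr_R(x\,|\,E_{x_0})\in R.
\]
The action of $x$ commutes with all morphisms of $\Cc$, so $t_x$ is compatible with base change.

Let $m\in\M^h_n$ correspond to a semisimple object $F$. By a \emph{deformation of $F$} we mean a family as above whose closed fibre is isomorphic to $F$; no isomorphism is chosen.

\begin{lemma}\label{lm Luna}
The ring $\hat\Oo_m$ is the ring of rules $E\mapsto f(E)\in R$ on deformations of $F$ that are invariant under isomorphism and compatible with base change. In particular $t_x\in\hat\Oo_m$.
\end{lemma}

\begin{proof}
Apply Luna's slice theorem \cite[Theorem 4.2.12]{HL} to the closed orbit of $F$ in $\R^h_n$. It gives an affine scheme $\Spec B$ with an action of $K=\Aut F$ and a fixed point $\fm$, such that $\GL_n\times^K\Spec B\to\R^h_n$ and $\Spec B^K\to\M^h_n$ are \'etale. By the first property, every deformation of $F$ is pulled back from the family over some $B/\fm^k$. By the second property and reductivity of $K$, we have $\hat\Oo_m=\varprojlim(B/\fm^k)^K$. A rule is determined by its values over the rings $B/\fm^k$, and these are compatible and $K$-invariant. Conversely, each element of $\hat\Oo_m$ gives a rule by pull-back.
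\end{proof}

Let $A=A_E$, and let $\mathcal A\in\Cc$ be the object whose fibre is the left regular module. The right action of $A$ on $\mathcal A$ is parallel, so $\mathcal A$ is locally free of rank one over $\Oo_X\otimes A$. The construction $W\mapsto\mathcal A\otimes_AW$ therefore gives an equivariant morphism
\begin{equation}\label{eq Rep}
\Rep_n(A)\longrightarrow\R^h_n
\end{equation}
from the scheme of $n$-dimensional representations of $A$. It is compatible with direct sums. If $E$ is a framed family over $R$, the $R$-point given by $E_{x_0}$ maps to $E$.

\begin{theorem}[\cite{Pr,Va1,Va2}; see also \cite{Ch}]\label{tm determinants}
Let $A$ be a finite-dimensional $\CC$-algebra. The map $\rho\mapsto\det\circ\rho$ identifies $\Rep_n(A)\git\GL_n$ with the scheme whose $R$-points are the polynomials $D\in\Sym^n(A^*)\otimes R$ satisfying $D(1)=1$ and $D(xy)=D(x)D(y)$. If $A$ is commutative, direct sum identifies this scheme with $\Sym^n(\Spec A)$.
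\end{theorem}

\begin{lemma}\label{lm surjective}
If $\sigma_n(y)=m$, then $\sigma_n^*:\hat\Oo_m\to\hat\Oo_y$ is surjective, and $\sigma_n^*t_x=0$ for $x\in\mathbf I$.
\end{lemma}

\begin{proof}
Write $F=\bigoplus_jS_j^{\oplus k_j}$ with the $S_j$ simple and pairwise non-isomorphic. The morphism $\prod_j\Sym^{k_j}Z\to Y_n$ given by $(L_{ji})\mapsto\bigoplus S_j\otimes L_{ji}$ is \'etale at the origin. By Weyl's theorem on multisymmetric functions, $\hat\Oo_y$ is topologically generated by the sums $\sum_ib(L_{ji})$, for $b$ a formal function on $Z$ at the origin.

Let $T=\Spec B$ be an infinitesimal neighbourhood of the origin in $Z$, with universal family $L_T$. Then $A_{L_T}\subseteq B$. By \eqref{eq Rep}, the closed immersion $T\to Z$ factors through $\Spec A_{L_T}$, so $A_{L_T}=B$. The group $G_{L_T}$ is commutative and unipotent, whereas $G_{\oplus S_j}$ is reductive. They have no non-trivial common quotient, so $\Pi$ surjects onto their product. For $E=\bigoplus_jS_j\otimes L_T$ we obtain
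\[
A_E=\prod_j\End(S_{j,x_0})\otimes B,\qquad I_E=0.
\]
As $T$ is arbitrary, the second equality proves the assertion about $\mathbf I$.

Given $j$ and $b\in B$, choose $x\in\mathbf A$ acting as $e\otimes b$ on the $j$-th summand, where $\tr e=1$, and as zero on the others. On $T^{\sum k_j}$ the function $t_x$ equals $\sum_ib(L_{ji})$. Thus $\sigma_n^*$ has dense image, and by completeness it is surjective.
\end{proof}

\begin{lemma}\label{lm lift}
Let $E$ be a family of rank $n$ over a finite local algebra $R$, with $\tr_R(I_E)=0$. Then its classifying morphism $\Spec R\to\M^h_n$ factors through $\sigma_n$.
\end{lemma}

\begin{proof}
We omit the subscript $E$. For $x\in A$, the determinant of $x$ on $E_{x_0}$ is a polynomial in the traces of the powers of $x$. So it depends only on $x$ modulo $I$. By Theorem \ref{tm determinants} and \eqref{eq Rep}, the classifying morphism factors through $\Rep_n(A/I)\git\GL_n$.

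The group $U=R_u(G)/N$ is central in $G/N$. By the Levi decomposition, $G/N$ is the product of $U$ and a reductive group. Hence
\[
A/I=\prod_S\End(S_{x_0})\otimes B_S,
\]
where $S$ runs over finitely many simple objects and $B_S$ is a commutative local algebra spanned by the image of $U$. As a representation of $U$, the algebra $B_S$ is a family of rank one modules, and so it gives a morphism $\Spec B_S\to Z$. By Morita equivalence and Theorem \ref{tm determinants},
\[
\Rep_n(A/I)\git\GL_n=\coprod_{\sum k_S\rk S=n}\ \prod_S\Sym^{k_S}(\Spec B_S).
\]
The morphisms $\Spec B_S\to Z$ map the right-hand side to $Y_n$. The composite with $\sigma_n$ is the morphism induced by \eqref{eq Rep}, because on $\prod_S(\Spec B_S)^{k_S}$ both classify the same direct sum.
\end{proof}

\begin{proposition}\label{pr traces}
If $I_E\subseteq[A_E,A_E]$ for all $E\in\Cc$, then every $\sigma_n$ is an isomorphism. Otherwise $\sigma_n$ is not an isomorphism for any sufficiently large $n$. Here $[A_E,A_E]$ is the linear span of the commutators.
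\end{proposition}

\begin{proof}
Assume the inclusions. By Lemma \ref{lm lift}, an element of $\ker\sigma_n^*$ vanishes on all deformations, so it is zero by Lemma \ref{lm Luna}. Together with Lemma \ref{lm surjective}, this shows that $\sigma_n$ is \'etale. Being bijective, it is an isomorphism.

Now let $A=A_E$, and suppose that a linear form $\tau$ vanishes on $[A,A]$ but not on some $x\in I_E$. Write $A=A_0\oplus J$, with $A_0$ a semisimple subalgebra and $J$ the radical. On $A^\times=A_0^\times\ltimes(1+J)$ define the regular function
\[
\ell(su)=\tau(\log u)\qquad(s\in A_0^\times,\ u\in1+J).
\]
By the Campbell--Hausdorff formula and the conjugation invariance of $\tau$, it is a homomorphism to $\CC$. It vanishes on scalars. Let $\nu$ be the determinant of the regular representation, so that $A^\times=\{\nu\neq0\}$. For large $k$,
\[
D=\nu^k(1+\varepsilon\ell)
\]
is a multiplicative homogeneous polynomial of degree $n=k\dim A$ with coefficients in $\CC[\varepsilon]/(\varepsilon^2)$. The coefficient of $t$ in $D(1+tx)$ is $\varepsilon\tau(x)\neq0$. By Theorem \ref{tm determinants}, $\tr(x)$ is a non-zero function on $\Rep_n(A)$.

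The support of this function, as a section of the structure sheaf, is closed and invariant. It therefore contains a semisimple representation. By Krull's intersection theorem, $\tr(x)$ is non-zero on an infinitesimal neighbourhood of that point. Lift $x$ to $\mathbf I$. By \eqref{eq Rep} we obtain a deformation $E'$ of a semisimple object with $t_x(E')\neq0$. Since $\sigma_n^*t_x=0$, the morphism $\sigma_n$ is not an isomorphism. Adding trivial summands to $E'$ gives the same conclusion in all higher ranks.
\end{proof}

\section{Commutators and symmetric products}\label{sc commutators}

\subsection{Conjugacy classes}

\begin{lemma}\label{lm Rosenlicht}
Let $G$ be a linear algebraic group and $N$ a closed connected normal subgroup. Suppose that every regular class function on $G$ is constant on the cosets of $N$. Then $\Lie N\subseteq(\Ad g-1)\Lie G$ for all $g$ in a dense open subset of $G$.
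\end{lemma}

\begin{proof}
Fix a component $C=G^0g_0$. We first show that every $G^0$-invariant rational function $f$ on $C$ is a quotient of $G^0$-invariant regular functions.

The Picard group of $C$ is finite \cite{KSS}. So there is a regular function $q\neq0$ whose divisor is a positive multiple of the polar divisor of $f$. Then $qf$ is regular, and $q(hxh^{-1})/q(x)$ is a unit on $G^0\times C$. By Rosenlicht's description of units on products and on groups \cite{KSS}, this unit is a character $\chi(h)$.

Let $e$ be the order of $g_0$ in $G/G^0$, and replace $q(x)$ by $\prod_{i=0}^{e-1}q(g_0^ixg_0^{-i})$. Now $\chi$ is invariant under conjugation by $g_0$. For $x\in C$, the element $x^e\in G^0$ commutes with $x$. Hence $\chi(x^e)=1$ where $q(x)\neq0$, and so on all of $C$. Taking $x=hg_0$ gives $\chi(h)^e\chi(g_0^e)=1$ for every $h\in G^0$. Thus $\chi=1$, and $f=(qf)/q$ has the required form.

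The $G^0$-invariant regular functions on $G$ are integral over the class functions. They take finitely many values on each coset of $N$, so they are constant there. Rational invariants separate the orbits in a dense open subset of $C$, by Rosenlicht's theorem \cite{Ro}. Hence, for general $g\in C$, a neighbourhood of $g$ in $Ng$ lies in the conjugacy class of $g$. Taking tangent spaces proves the lemma.
\end{proof}

Fix a hull, with data $V,H,\fl,\fd,\fn$. Let $\exp V$ be the simply connected complex Lie group with Lie algebra $V$, and put
\[
\Gg=\exp V\rtimes H,\qquad \fc(g)=(\Ad g-1)\fl\subseteq V\quad(g\in\Gg).
\]
Since $H$ is commutative, each of its components contains an element of finite order.

\begin{lemma}\label{lm general}
Let $\fa=\fd$ or $\fn$, let $C$ be a component of $\Gg$, and let $\phi\in C\cap H$ have finite order. The following are equivalent:
\begin{enumerate}
\item $\fa^\phi\subseteq[\xi,\fl^\phi]$ for general $\xi\in\fl^\phi$;
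\item $\fa\subseteq\fc(g)$ for $g$ outside a proper analytic subset of $C$;
\item $\fa\subseteq\fc(g)$ for $g$ in a non-meagre subset of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimensions of $\fc(g)$ and $\fa+\fc(g)$ are constant outside a proper analytic subset. This gives the equivalence of (ii) and (iii). For the same reason, (i) can be tested on any non-empty analytic open subset of $\fl^\phi$.

Since $\fl=\fl^\phi\oplus(\phi-1)\fl$, the map $\Gg^0\times\fl^\phi\to C$, $(k,\xi)\mapsto k\phi e^\xi k^{-1}$, is a submersion at $(1,0)$. For small $\xi$ we have
\[
\fc(\phi e^\xi)=[\xi,\fl^\phi]\oplus(\phi-1)\fl .
\]
This contains $\fa$ exactly when $\fa^\phi\subseteq[\xi,\fl^\phi]$. The condition $\fa\subseteq\fc(g)$ is invariant under conjugation, so the lemma follows.
\end{proof}

Let $E\in\Cc$ come from our hull. Choose an algebraic quotient $H'$ of $\bH$ through which $\bH$ acts on both $V$ and $E_{x_0}$. Put $\Gg'=\exp V\rtimes H'$ and $\fl'=\Lie\Gg'$, and write $\rho$ for their representations on $E_{x_0}$. By Lemmas \ref{lm fibre} and \ref{lm hulls}, the groups $\rho(\Gg')$ and $G_E$ preserve the same subspaces in all tensor constructions. Hence $G_E$ is the Zariski closure of $\rho(\Gg')$.

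\begin{lemma}\label{lm radical}
If $\fd=[\fl,\fl]$, then $\Lie[G_E,G_E]=\rho(\fd)$ and $\Lie N_E=\rho(\fn)$. If $\fd\neq[\fl,\fl]$, then some $Y_n$ has infinitely many components.
\end{lemma}

\begin{proof}
Suppose $\fd=[\fl,\fl]$, which is also $[\fl',\fl']$. By Chevalley's theorem \cite[7.8--7.9]{Bor}, $\rho(\fd)$ is the Lie algebra of $[G_E^0,G_E^0]$. The quotient of $\Gg'$ by the subgroup integrating $\fd$ is commutative. By density $[G_E,G_E]=[G_E^0,G_E^0]$. Moreover $\fn=[\fl',\fl']\cap\rad\fl'$ is the nilpotent radical of $\fl'$, so it annihilates every finite-dimensional simple module \cite[\S5.3]{Bou}. Thus $\rho(\fn)$ consists of nilpotent operators. As $\fd/\fn\cong V/\rad V$ is semisimple, $\rho(\fn)=\Lie N_E$.

Suppose $\fd\neq[\fl,\fl]$. Then $H/H^0$ acts non-trivially on $V/[\fl,\fl]$. So there are a character $\chi$ of finite order $e>1$ and a linear form $\psi\neq0$ on $V/[V,V]$ with $\psi(hv)=\chi(h)\psi(v)$. For $t\in\CC^*$ define a simple object with basis $w_i$, $i\in\mathbb Z/e$, by
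\[
hw_i=\chi(h)^iw_i,\qquad vw_i=t\psi(v)w_{i+1}.
\]
Suppose that two of these differ by a rank one twist. The twist is a subobject of their internal Hom, so it comes from our hull. Taking traces shows that $V$ acts trivially on it. The two objects thus have the same value of $t^e$. Hence there are infinitely many orbits of rank $e$.
\end{proof}

\begin{proposition}\label{pr criterion}
If the hull satisfies $(C_\fn)$, then $\fd=[\fl,\fl]$ and $I_E\subseteq[A_E,A_E]$ for every $E$ coming from it. Conversely, if every $\sigma_n$ is an isomorphism, then the hull satisfies $(C_\fn)$.
\end{proposition}

\begin{proof}
Assume $(C_\fn)$. Taking $\phi=1$ gives $\fn\subseteq[\fl,\fl]$. Since $\fd=[V,V]+\fn$, we get $\fd=[\fl,\fl]$. So $I_E=\rho(\fn)A_E$ by Lemma \ref{lm radical}.

The projection $\fl'\to\fl$ is surjective and is the identity on $V$. Hence Lemma \ref{lm general} gives $\fn\subseteq(\Ad g-1)\fl'$ for a dense set of $g\in\Gg'$. For such $g$ and $y\in\fn$, write $y=(\Ad g-1)x$. Then
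\[
\rho(y)\rho(g)=\rho(g)\rho(x)-\rho(x)\rho(g)\in[A_E,A_E].
\]
These $\rho(g)$ span $A_E$, which proves the first assertion.

Conversely, assume that every $\sigma_n$ is an isomorphism. Then $Y_n$ is of finite type, so $\fd=[\fl,\fl]$. Take $E$ as in Lemma \ref{lm Ado}, with $H'=H$, and put $G=G_E$. A regular class function on $G$ is a matrix coefficient of some representation $E'$. It is therefore the restriction of a linear form on $A_{E'}$, and this form kills commutators. By Proposition \ref{pr traces} it kills $I_{E'}$, so the function is constant on the cosets of $N_E$. Lemma \ref{lm Rosenlicht} gives a dense open subset $\Omega\subseteq G$ such that
\begin{equation}\label{eq Omega}
\rho(\fn)\subseteq(\Ad\gamma-1)\Lie G\qquad(\gamma\in\Omega).
\end{equation}

It remains to pass from $\Lie G$ to $\rho(\fl)$, which may be smaller. Write $G/[G,G]=T\times U$, with $T$ diagonalizable and $U$ a vector group. The algebra $\rho(\fl)$ contains $\Lie[G,G]$. It surjects onto $\Lie U$, because the image of $\Gg^0$ in $U$ is a Zariski dense linear subspace.

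Let $C$ be a component of $\Gg$. Its image is Zariski dense in a component of $G$. Thus, for $g$ outside countably many proper analytic subsets of $C$, the element $\gamma=\rho(g)$ lies in $\Omega$, and no character of $T$ of infinite order is trivial on it. The closed subgroup generated by the semisimple part of $\gamma$ then maps onto a subgroup of $T$ containing $T^0$. It also centralizes $\gamma$. Therefore
\[
\Lie G=\rho(\fl)+\ker(\Ad\gamma-1).
\]
Now \eqref{eq Omega} gives $\rho(\fn)\subseteq\rho(\fc(g))$. Since $\rho$ is injective on $V$, we have $\fn\subseteq\fc(g)$. Lemma \ref{lm general} yields $(C_\fn)$.
\end{proof}

\subsection{The moduli of semistable $\Lambda$-modules}

\begin{proof}[Proof of Theorem \ref{tm products}]
The first assertion, and the reduction to the largest hull, follow from Lemma \ref{lm hulls} and Propositions \ref{pr traces} and \ref{pr criterion}. From now on let $\mu_{\min}(\Ll)\geq0$, so that $\M^h_n=\M_X(\Lambda,n)$.

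(i) Necessity follows from Lemma \ref{lm radical}. Suppose $\fd=[\fl,\fl]$, and let $f\in\hat\Oo_m$ lie in the kernel of $\sigma_n^*$. We claim that $f$ is nilpotent.

Let $(R,\fm)$ be the completed local ring of the slice in Lemma \ref{lm Luna}, modulo its nilradical. Let $E_k$ be the family over $R/\fm^k$. Then $W=\varprojlim(E_k)_{x_0}$ is free of rank $n$ over $R$. The weights of $\mathbf D$ on $(E_k)_{x_0}$ do not depend on $k$, so we can use the same group $H'$ for all $k$. Let $A\subseteq\End_RW$ be the $\CC$-algebra generated by $\rho(\fl')$ and $\rho(H')$, and let $I=\rho(\fn)A=A\rho(\fn)$. By Lemma \ref{lm radical}, $I$ surjects onto each $I_{E_k}$.

Over the residue field of any prime of $R$, the nilpotent radical $\fn$ annihilates the composition factors of the $\fl'$-module $W$. As $R$ is reduced, any product of $n$ elements of $\rho(\fn)$ is zero. So $I^n=0$, and $\tr_R(I)=0$. By Lemma \ref{lm lift}, $f(E_k)=0$ for every $k$. Thus $f$ maps to zero in $R$. Since $\hat\Oo_m$ embeds in the completed local ring of the slice, $f$ is nilpotent.

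By Lemma \ref{lm surjective}, the reduced ring $\hat\Oo_y$ is the quotient of $\hat\Oo_m$ by its nilradical. This is the completed local ring of $\M_X(\Lambda,n)_{\mathrm{red}}$. So $Y_n\to\M_X(\Lambda,n)_{\mathrm{red}}$ is \'etale and bijective, hence an isomorphism.

(ii) For connected $H$ we have $\sum_h(h-1)V=(\Lie H)V$, so $\fd=[\fl,\fl]$. Then $\fn$ annihilates the simple objects. Put $\mathfrak s=V/\rad V$, so that $V/\fn=\mathfrak s\oplus V/\fd$. The group $\bH$ acts trivially on $V/\fd$, and on $\mathfrak s$ through a connected commutative subgroup of the adjoint group. Since $\hat X(\CC)$ is divisible, this homomorphism lifts to the simply connected group $\exp\mathfrak s$. Consequently
\[
\exp(V/\fn)\rtimes\bH\cong\exp\mathfrak s\times(V/\fd)\times\bH .
\]
Every simple object is thus, in a unique way, the tensor product of an irreducible representation of $\mathfrak s$ and an object of rank one.
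\end{proof}

\begin{proof}[Proof of Theorem \ref{tm Sym}]
Suppose that a hull satisfies $(C_\fd)$. Then some $\ad\xi$ is surjective on the semisimple quotient of $\fl$, so this quotient is zero. Hence $V$ is solvable, $\fn=\fd$, and $(C_\fn)$ holds. For a simple object $E$ coming from this hull, $G_E$ is reductive, so $\rho(\fd)=\Lie N_E=0$. Thus $G_E$ is commutative and $E$ has rank one.

Therefore, if every hull satisfies $(C_\fd)$, or if $\mu_{\min}(\Ll)\geq0$ and the largest one does, then $Y_n=\Sym^nZ$. By Theorem \ref{tm products}, $\sigma_n$ is an isomorphism. The connected open subscheme $\M^h_n$ is closed by Lemma \ref{lm closed}, and Lemma \ref{lm nef} gives the assertion about the full moduli scheme.

Conversely, suppose that $\M^h_n\cong\Sym^nZ$ for all $n$. The restriction of $\sigma_n$ to $\Sym^nZ$ becomes an injective endomorphism of a normal variety. It is an automorphism by the Ax--Grothendieck theorem and Zariski's main theorem. So every simple object has rank one and every $\sigma_n$ is an isomorphism. Each hull then satisfies $(C_\fn)$. Its adjoint module $V$ has one-dimensional composition factors, so $V$ is solvable and $\fn=\fd$.
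\end{proof}

\section{$\Lambda$-modules on elliptic curves}\label{sc elliptic}

In this section $X$ is an elliptic curve, and modules may have any degree. Pull-back by an isogeny $f$ preserves semistability of modules, by Galois descent of the Harder--Narasimhan filtration. So does push-forward, because $f^*f_*E$ is the sum of the Galois conjugates of $E$.

\begin{proposition}\label{pr elliptic}
If every stable $\LL$-module of degree zero has rank one, then $\Ll$ is nef.
\end{proposition}

\begin{proof}
\emph{Case 1: the anchor is neither zero nor surjective.} It factors through $\Tt X(-p)$ for some point $p$. Two anticommuting matrices in $\GL_2$ define an irreducible local system on $X\setminus\{p\}$ with monodromy $-1$ at $p$. Extend it to a logarithmic connection with residue $\mathrm{diag}(\frac12,-\frac12)$. This is an $\LL$-module of rank two and degree zero without invariant line subbundles. So this case does not occur.

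\smallskip
\emph{Case 2: the anchor is zero.} Let $E$ be a stable locally free module, and let $B$ be a stable bundle of the same slope \cite{At}, with zero action. After an isogeny, $B$ is a sum of line bundles of equal degree. Hence $B^*\otimes E$ is semistable of degree zero, and it has a submodule $L$ of rank one and degree zero. The non-zero morphism $B\otimes L\to E$ is an isomorphism by stability. So $E$ is a stable bundle on which $\Ll$ acts by scalars. It follows that the Harder--Narasimhan filtration of a locally free module is that of its underlying bundle.

The adjoint module $\Ll$ thus has a stable quotient $M$ of slope $\mu_{\min}(\Ll)$. This is a bundle of Lie algebras whose adjoint action is scalar, so it is abelian. Hence $\Oo_X\oplus M$ is a module under $u\cdot(s,m)=(0,s\bar u)$. If $\mu(M)<0$, its maximal destabilizing subbundle is $\Oo_X$, which is not a submodule. This contradiction proves $\mu_{\min}(\Ll)\geq0$.

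\smallskip
\emph{Case 3: the anchor is surjective.} Coherent modules locally admit connections, so they are locally free and form a Tannakian category. The kernel $\Kk$ of the anchor is a module under the bracket.

Let $M$ be an irreducible module. Its Tannakian group $G$ is reductive, so $\Eend M$ is a sum of irreducible modules. The centre of $G$ acts trivially on them. A character of $G$ that is trivial on the centre has finite order, as one sees by averaging over $G/G^0$ on the central torus of $G^0$. So the summands have determinants of finite order, and in particular degree zero. By hypothesis they have rank one. Having finite order, they are annihilated by $\Kk$ and are flat line bundles with finite monodromy. After an isogeny, $\Eend M$ is therefore a trivial module, and $M$ is a sum of rank one modules. Choose an isogeny $f$ with this effect on all composition factors of $\Kk$.

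We claim that every extension $0\to L_1\to E\to L_2\to0$ of rank one $f^*\LL$-modules with $\deg L_1<\deg L_2$ splits. If it does not, the Tannakian group of $E$ contains the unipotent radical of a Borel subgroup of $\GL_2$. The module $E'$ of trace-free endomorphisms of $E$ then has exactly two proper non-zero submodules. Both have degree $\deg L_1-\deg L_2<0$, so $E'$ is stable of degree zero. By hypothesis, the composition factors of $f_*E'$ have rank one and degree zero. The same is true of $f^*f_*E'$. But this module contains $L_1\otimes L_2^{-1}$, a contradiction.

Let $L$ be the topmost factor of least degree in a composition series of $f^*\Kk$. By the claim, we can move $L$ past each factor above it. So $L$ is a quotient module of $f^*\Kk$, and hence a quotient bundle of Lie algebras. It has rank one, so it is abelian and $f^*\Kk$ acts trivially on it. Thus $L$ has a flat connection, and $\deg L=0$. All factors of $f^*\Kk$ therefore have non-negative degree. So $\Kk$ is nef, and so is $\Ll$, since $\Ll/\Kk\cong\Oo_X$.
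\end{proof}

\begin{proof}[Proof of Theorem \ref{tm elliptic}]
If $\M_X(\Lambda,n)\cong\Sym^nZ$, the injective direct sum morphism $\Sym^nZ\to\M_X(\Lambda,n)$ is surjective by the Ax--Grothendieck theorem. If this holds for all $n$, then $\Ll$ is nef by Proposition \ref{pr elliptic}. Both implications now follow from Theorem \ref{tm Sym}.
\end{proof}

\section{Other Chern classes and examples}\label{sc applications}

\subsection{Semi-homogeneous $\Lambda$-modules}

We now allow any twist in $\Lambda$, including those with $\M_X(\Lambda,1)=\emptyset$. The hulls and the group $\hat X^\alpha$ depend only on $\LL$.

Fix $\delta\in\mathrm{NS}(X)_{\mathbb Q}$. By Mukai \cite[\S\S5--7]{Mu}, there is a simple semi-homogeneous bundle $B$ with $\mathrm{ch}(B)=re^\delta$, where $r$ depends only on $\delta$. It is stable, and $\Eend B$ is the sum of $r^2$ distinct line bundles forming a finite subgroup of $\hat X$. For $\Lambda=\Oo_X$, the next statement was proved up to normalization in \cite{GKUW}; the Higgs case is indicated in \cite{BKU}.

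\begin{corollary}
Suppose that $\mu_{\min}(\Ll)\geq0$ and that the largest hull satisfies $(C_\fd)$. If the moduli scheme of semistable $\Lambda$-modules with Chern character $ne^\delta$ is non-empty, then $r$ divides $n$ and this scheme is isomorphic to
\[
\Sym^{n/r}(\hat X^\alpha/\Sigma)
\]
for a subgroup $\Sigma$ of order $r^2$.
\end{corollary}

\begin{proof}
Let $F_0$ be such a module, and twist $B$ so that $(\det B)^n\cong(\det F_0)^r$. As in Lemma \ref{lm untwist}, $\det B$ has a flat $\Lambda_1$-connection in which $1$ acts as $r$. The algebra $\Eend B$ has the flat connection $\nabla$. Since $\mathfrak{gl}_r=\CC\oplus\mathfrak{sl}_r$, these two connections make $B$ a $\Lambda$-module.

Put $\LL_B=\LL\ltimes\mathfrak{sl}(B)$. The functor $F\mapsto B^*\otimes F$ identifies $\Lambda$-modules, also in families, with the $\LL_B$-modules that are isotypic of type $B^*$ under $\mathfrak{sl}(B)$. This condition is open and closed in locally free families.

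If $F$ is semistable with Chern character $ne^\delta$, then $B^*\otimes F$ is homogeneous by Lemma \ref{lm nef} and Proposition \ref{pr homogeneous}(i). Conversely, if $B^*\otimes F$ is homogeneous, then $F$ is a summand of the semistable sheaf $B\otimes B^*\otimes F$, so it is semistable. Our moduli scheme is therefore open and closed in $\M_X(\Uu(\LL_B),nr)$.

The hull $\LL^h\ltimes\mathfrak{sl}(B)$ of $\LL_B$ has maximal rank, so it is the largest. The group $\bH$ acts on the fibre of $\mathfrak{sl}(B)$ through a finite group. So $\fl$ is replaced by $\fl\oplus\mathfrak{sl}_r$, while $\fn$ and $Z$ do not change. Thus $(C_\fn)$ holds and Theorem \ref{tm products} applies to $\LL_B$.

It remains to find the relevant orbits. A simple object $B^*\otimes F$ of $\Cc(\LL_B)$ contains, as an object of $\Cc(\LL)$, a subobject $L$ of rank one. This gives a non-zero morphism $B^*\otimes B\otimes L\to B^*\otimes F$. The source is simple because $B$ is stable, so it is an isomorphism. There is thus a single orbit. Its stabilizer consists of the $r^2$ summands of $\Eend B$.
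\end{proof}

\subsection{Examples}

\begin{example}
Let $\Ll=V\otimes\Oo_X$, with $V$ any Lie algebra and the anchor given by any linear map $V/[V,V]\to H^0(X,\Tt X)$. Then $H=1$, and $(C_\fd)$ is \eqref{eq criterion} by semicontinuity of rank. For a Heisenberg algebra, any non-central $\xi$ works. For a Borel subalgebra of a semisimple Lie algebra, a regular semisimple $\xi$ works.

For the free two-step nilpotent Lie algebra on three generators, $\dim[\xi,V]\leq2$ and $\dim[V,V]=3$. By Theorem \ref{tm products} and Proposition \ref{pr traces}, $\M_X(\Lambda,n)$ has reduction $\Sym^n(\hat X^\alpha)$ and is non-reduced for all large $n$.
\end{example}

\begin{example}
Let $\Lambda=\Sym^\bullet\Ll$, whose modules are twisted Higgs sheaves. If $\Ll\in\hat X$ has infinite order, then $H=\CC^*$ and $(C_\fd)$ holds, so $\M_X(\Lambda,n)\cong\Sym^n\hat X$. If $\Ll\in\hat X$ has finite order greater than one, then $\fd=V$ and $[\fl,\fl]=0$, so the description fails.

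On an abelian surface, let $\Ll$ be the unipotent bundle corresponding to the module $(\CC[x,y]/(x,y)^2)^{\oplus2}$, where $x,y$ is a basis of $\Lie\mathbf U$. Then $\dim\fl=8$ and $\fd$ is central of dimension $4$, so $\ad\xi$ has rank at most $3$. Thus non-reduced moduli schemes occur even for commutative $\Lambda$.
\end{example}

\begin{example}\label{ex surface}
Let $(X,\eta)$ be a polarized abelian surface of Picard number at least two. Choose a line bundle $P$ with $P^2<0<P\cdot\eta$, and put $\Lambda=\Sym^\bullet(P^{-1})$. Then $\mu_{\min}(\Ll)<0$, but we show that $\M_X(\Lambda,n)\cong\Sym^n\hat X$ for all $n$.

Choose an ample class $\eta'$ with $P\cdot\eta'<0$. Let $F$ be a torsion-free module that is slope-semistable for some class on the segment $[\eta,\eta']$. We claim that its discriminant satisfies $\Delta(F)\geq0$, with equality only if the sheaf $F$ is slope-semistable for $\eta'$. We use the usual change of polarization argument (compare \cite[\S4.C]{HL}) and induction on the rank.

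If the module is slope-semistable for $\eta'$, apply Lemma \ref{lm nef} and Bogomolov's inequality. Otherwise, moving towards $\eta'$, we meet a first wall, since the $\eta$- and $\eta'$-degrees of subsheaves are integers bounded above. On this wall $F$ is an extension of slope-semistable modules $F_1,F_2$ of equal slope, whose $\eta'$-slopes differ. The Hodge index theorem and induction give
\[
\frac{\Delta(F)}{\rk F}>\frac{\Delta(F_1)}{\rk F_1}+\frac{\Delta(F_2)}{\rk F_2}\geq0 .
\]
This proves the claim, and hence $\M^h_X(\Lambda,n)=\M_X(\Lambda,n)$. Since $P^{-1}$ has positive $\eta'$-degree, it has no non-zero map to a homogeneous bundle. So the only hull is zero, and Theorem \ref{tm Sym} applies.
\end{example}

\begin{remark}
Franco and Tortella also identify $\mathrm{Hilb}^n(\hat X^\alpha)$ with the moduli space of stable marked $\Lambda^\alpha$-modules. In our terms, these are objects $E$ with a cyclic vector for $A_E$. If a hull of $\LL$ has $\fd\neq0$, then Lemma \ref{lm Ado} gives a non-commutative $A_E$. Its regular module, marked by $1$, is stable and does not come from $\Lambda^\alpha$. So among homogeneous Lie algebroids, this Hilbert scheme description holds in all ranks only when $\fd=0$, that is, only for the algebroids $\VV_\alpha$.
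\end{remark}

\end{document}
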